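\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\faces}{Face}

\tikzset{bv/.style={circle,draw,fill=black,inner sep=1.6pt},
         wv/.style={circle,draw,fill=white,inner sep=1.6pt}}

\title{An elementary proof that dimer face polynomials are $F$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas proved that the height generating function of the perfect matchings of a connected bipartite plane graph, each of whose edges lies in a perfect matching, is an $F$-polynomial for the dual quiver. We give a short, elementary proof of their theorem, including the mutation sequence, the $g$-vector, the Laurent expansion and the denominator vector. When a bigon is removed from the graph, we freeze the new cluster variable and use it as the weight of the merged edge. A single partition function is then constant along the whole reduction of the graph. We also show directly that a reduction exists, without the theory of reduced plabic graphs.
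\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many cluster variables are generating functions of perfect matchings, or \emph{dimers}. Well-known examples come from the octahedron recurrence \cite{Speyer,Vich} and from triangulated surfaces \cite{MSW}. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} found a general result of this kind, in which one starts from the graph and builds the cluster algebra from it.

Let $G$ be a connected bipartite plane graph in which each edge belongs to a perfect matching. By work of Propp \cite{P02}, the matchings of $G$ form a distributive lattice, and the position of a matching $M$ in this lattice is recorded by a vector $\height(M)$ indexed by the bounded faces. The \textbf{dimer face polynomial} is
\[D_G=\sum_{M}\mathbf{y}^{\height(M)}.\]
Our subject is the central result of \cite{MMSV}. We exclude the single edge, whose dual quiver is empty.

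\begin{maintheorem}[{\cite[Theorems 2 and 6.8, Proposition 6.6, Corollary 6.10]{MMSV}}]\label{thm:intro}
The graph $G$ can be reduced to a single edge by contractions and uncontractions, square moves and bigon removals. Given any such reduction, mutate the dual quiver $Q_G$ at the squares and bigons in the order in which they are used. The last cluster variable produced has $F$-polynomial $D_G$. Its Laurent expansion is
\[\sum_{M}\ \prod_{f}x_f^{|f|/2-|M\cap f|-1},\]
its $g$-vector is the exponent vector of the minimal matching, and its denominator vector is $(1,\dots,1)$.
\end{maintheorem}

In the text, Theorem~\ref{thm:intro} is divided into Proposition~\ref{prop:exists} and Corollary~\ref{cor:main}. It is the source of the applications in \cite{MMSV} to positroid varieties and to the link between Alexander polynomials and $F$-polynomials discovered by Bazier-Matte and Schiffler \cite{BMS}. It has since been used in the study of limits of the octahedron recurrence \cite{Nar}. We do not revisit these applications.

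\medskip

The only earlier proof we know is the original one. It compares the effect of each move on $D_G$ with the effect of a change of initial seed on $F$-polynomials and $g$-vectors. The latter is taken from the representation theory of quivers with potential \cite{DWZ}. The minimal matching has to be followed through every move, which leads to sixteen cases for the square move. The bigon step uses a theorem on denominator vectors \cite{CL} to recover one coordinate of a $g$-vector. Finally, the existence of a reduction is deduced from the theory of reduced plabic graphs \cite{Postnikov,FWZ}.

We allow arbitrary frozen variables, write them on the edges of $G$, and check that one partition function $Z$ is unchanged by all three moves. For the square move this is the classical urban renewal computation, in the form used by Speyer \cite[Section 4.2]{Speyer}. The step that makes the induction close is the treatment of bigons. \emph{The sum of the weights of two parallel edges is an exchange relation, so the new cluster variable can be frozen and kept as the weight of the merged edge.} When only one bigon is left, $Z$ is visibly the next cluster variable. No minimal matching, $F$-polynomial or $g$-vector is tracked along the way, and from cluster theory we need only the definitions.

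The existence of a reduction is proved separately, by a recursion on an acyclic subgraph of the dual graph. Apart from basic facts on plane graphs, we quote two results: the Birkhoff--von Neumann theorem, and Propp's theorem, which is needed to define $D_G$.

\medskip

In Section~\ref{sec:dimers} we define $D_G$ and collect some facts on matchings, and in Section~\ref{sec:cluster} we fix our conventions for cluster algebras. In Section~\ref{sec:main} we compute the cluster variable attached to a reduction. In Section~\ref{sec:exists} we construct reductions.

\section{Dimers and their heights}\label{sec:dimers}

In this section, we introduce the graphs under consideration and their dimer face polynomials. Our terminology mostly follows \cite{MMSV}. Parallel edges are allowed, and ``matching'' means perfect matching.

\subsection{Plane graphs and their duals}

\begin{definition}
A finite connected plane graph $G$, properly colored black and white, \textbf{has property $(*)$} if each of its edges belongs to a matching. We write $\mathcal{D}_G$ for the set of matchings, $\faces(G)$ for the set of bounded faces, and $\infty$ for the unbounded face. A face $f$ is identified with its set of edges.
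\end{definition}

\begin{definition}
The \textbf{directed dual} $G^*$ has a node for each face, including $\infty$, and an arrow across each edge, with the white endpoint on its right. An edge of a face $f$ is \textbf{incoming} or \textbf{outgoing} according to whether its arrow enters or leaves $f$. For $M\in\mathcal{D}_G$, let $\Gamma_M$ be $G^*$ with the arrows across $M$ deleted.
\end{definition}

Incoming and outgoing edges alternate around a face; in \cite{MMSV} they are called white-black and black-white, respectively. The arrows around a vertex of $G$ form a closed directed walk. If $M$ contains all incoming edges of $f$, then trading them for the outgoing edges gives another matching, the \textbf{up-flip} of $M$ at $f$.

The following facts are standard (see \cite{LP,P02}), and we include the proofs. The third is used only for the denominator vector.

\begin{lemma}\label{lem:basic}
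Let $G$ have property $(*)$ and more than one edge.
\begin{enumerate}
\item Each face is bounded by a cycle. Hence all degrees are at least $2$, and the faces around a vertex are distinct.
\item For each $M\in\mathcal{D}_G$, the directed graph $\Gamma_M$ is acyclic.
\item For each face $f$, some matching contains $|f|/2$ edges of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $G$ has no cut vertex $v$. Let $C$ be one of several components of $G-v$. A matching that joins $v$ to $C$ shows that $C$ has odd order. A matching that joins $v$ to another component shows that $C$ has even order.

(2) Let $S$ be the set of vertices to the right of a directed cycle of $G^*$. Every edge crossed by the cycle has its white endpoint in $S$. So the number of such edges in a matching is the number of white vertices in $S$ minus the number of black ones, whichever matching we take. By $(*)$ this number is positive, so the cycle crosses $M$.

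(3) Take $M\in\mathcal{D}_G$ and reverse the arrows of $G^*$ across $M$. Each reversed arrow runs parallel to a directed path of $\Gamma_M$, so by (2) we can list all faces in such a way that every arrow points forward. The first face admits an up-flip, which reverses exactly the arrows at that face. Moving it to the end therefore gives a list of the same kind for the new matching. On repeating this, we eventually flip $f$.
\end{proof}

\subsection{Heights and edge weights}

\begin{theorem}[{\cite[Theorem 2]{P02}}]\label{thm:propp}
Let $G$ have property $(*)$. Write $M\le M'$ if a sequence of up-flips at bounded faces leads from $M$ to $M'$. This relation makes $\mathcal{D}_G$ a distributive lattice.
\end{theorem}

\begin{definition}
Let $\hat0$ and $\hat1$ be the least and greatest elements of $\mathcal{D}_G$. The \textbf{height} $\height(M)\in\mathbb{Z}_{\ge0}^{\faces(G)}$ counts the up-flips at each face in a sequence leading from $\hat0$ to $M$. The \textbf{dimer face polynomial} is $D_G=\sum_{M\in\mathcal{D}_G}\mathbf{y}^{\height(M)}$.
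\end{definition}

If edges are oriented from black to white, an up-flip at $f$ adds the clockwise boundary of $f$ to the $1$-chain $M$. Thus $\height(M)_f$ is the clockwise winding number of $M-\hat0$ around $f$, and does not depend on the sequence.

\begin{definition}\label{def:weighting}
Let $(y_f)_{f\in\faces(G)}$ be elements of a multiplicative abelian group. A \textbf{weighting} for $(y_f)$ assigns an element $a_e$ of the group to each edge, so that
\begin{equation}\label{eq:weighting}
y_f=\prod_{e\in f\text{ outgoing}}a_e\ \Big/\prod_{e\in f\text{ incoming}}a_e\qquad\text{for all }f\in\faces(G).
\end{equation}
We set $a(M)=\prod_{e\in M}a_e$.
\end{definition}

Weightings exist: take a spanning tree of $G^*$ rooted at $\infty$, give weight $1$ to the edges it does not cross, and solve \eqref{eq:weighting} from the leaves to the root. We may \textbf{rescale} at a vertex, that is, multiply the weights of all its edges by one element, without affecting \eqref{eq:weighting}. An up-flip at $f$ multiplies $a(M)$ by $y_f$, so every weighting satisfies
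\begin{equation}\label{eq:height}
a(M)=a(\hat0)\,\mathbf{y}^{\height(M)}.
\end{equation}

\section{Conventions for cluster algebras}\label{sec:cluster}

In this section, we recall the definitions we need from \cite{FZ07}.

\begin{definition}[Seeds and mutation]
A \textbf{seed} $\Sigma$ is a quiver without loops or $2$-cycles, whose vertices are divided into \textbf{mutable} and \textbf{frozen} ones and carry algebraically independent variables $x_j$. The \textbf{mutation} $\mu_f$ at a mutable vertex $f$ replaces $x_f$ by
$x_f'=\bigl(\prod_{j\to f}x_j+\prod_{f\to j}x_j\bigr)/x_f$.
It also adds an arrow $j\to k$ for each path $j\to f\to k$, reverses the arrows at $f$, and cancels $2$-cycles.
\end{definition}

Freezing a mutable vertex has no effect on the outcome of mutations at the other vertices.

The $\gcd$ of a family of Laurent monomials in the frozen variables is formed by taking the least exponent of each variable. The \textbf{coefficient} of a mutable vertex $f$ is the Laurent monomial
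\[y_f=p^+/p^-,\qquad\text{where}\quad p^+=\prod_{j\to f,\ j\text{ frozen}}x_j,\qquad p^-=\prod_{f\to j,\ j\text{ frozen}}x_j.\]
Note that $\gcd(p^+,p^-)=1$. With $g$ ranging over the other mutable vertices, the definition of $\mu_f$ reads
\begin{gather}
x_fx_f'=p^+\prod_{g\to f}x_g+p^-\prod_{f\to g}x_g,\label{eq:exchange}\\
y_f'=y_f^{-1},\qquad y_g'=y_g\,(p^+)^{\#\{f\to g\}}\,(p^-)^{-\#\{g\to f\}}.\label{eq:ymut}
\end{gather}

\begin{definition}[$F$-polynomials, $g$-vectors and denominator vectors]\label{def:Fg}
A seed has \textbf{principal coefficients} if the $y_f$ are distinct frozen variables and there are no others. Let $z$ be a cluster variable obtained from such a seed by mutations, written as a Laurent polynomial in the initial variables. Its \textbf{$F$-polynomial} is obtained by setting every mutable $x_f$ to $1$. Its \textbf{$g$-vector} is the common degree of its terms, in the grading with $\deg x_f=\mathbf{e}_f$ and $\deg y_f=\sum_{f\to g}\mathbf{e}_g-\sum_{g\to f}\mathbf{e}_g$. The entry at $f$ of its \textbf{denominator vector} is minus the least exponent of $x_f$ in $z$.

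For any other choice of frozen vertices, these data are defined by performing the same mutations with principal coefficients.
\end{definition}

\section{Dimer partition functions as cluster variables}\label{sec:main}

In this section, we compute the cluster variable determined by a reduction of $G$. The formula is Theorem~\ref{thm:main}.

\subsection{Moves and reduction sequences}

\begin{definition}
The \textbf{dual quiver} $Q_G$ is obtained from $G^*$ by deleting the node $\infty$ and cancelling $2$-cycles. A \textbf{seed on $G$} is a seed whose quiver, restricted to the mutable vertices, is $Q_G$. Its frozen part is arbitrary.
\end{definition}

\begin{definition}\label{def:moves}
We use the following moves; see Figure~\ref{fig:moves} for the last two.
\begin{itemize}
\item[(E)] \textbf{Contraction} of both edges at a vertex of degree $2$, whose neighbors are distinct and have degree at least $2$; or the inverse operation.
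\item[(S)] The \textbf{square move} at a bounded face $f$ with four edges, whose corners have degree at least $3$. Delete the four edges, draw a smaller square inside, and join each old corner to the corresponding new one by a \textbf{leg}. The new square is again called $f$.
\item[(B)] \textbf{Bigon removal} at a bounded face $f$ with two edges. Merge the two edges into one.
\end{itemize}
A \textbf{reduction sequence} is a sequence of moves that takes $G$ to a single edge. We record it by the list $\mathbf{r}=(f_1,\dots,f_q)$ of the faces used in its (S) and (B) moves, and put $\mu_{\mathbf{r}}=\mu_{f_q}\circ\dots\circ\mu_{f_1}$.
\end{definition}

The inverse of (S) is (S) followed by four contractions, so it needs no separate treatment.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
\begin{scope}
\draw (-1,1)--(1,1)--(1,-1)--(-1,-1)--cycle;
\foreach \s in {-1,1} \foreach \t in {-1,1}
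  {\draw (\s,\t)--(1.45*\s,1.12*\t); \draw (\s,\t)--(1.12*\s,1.45*\t);}
\node[wv] at (-1,1){}; \node[bv] at (1,1){}; \node[wv] at (1,-1){}; \node[bv] at (-1,-1){};
\node at (0,0){$f$};
\node at (0,.75){$a_1$}; \node at (.72,0){$a_2$}; \node at (0,-.75){$a_3$}; \node at (-.72,0){$a_4$};
\node at (0,1.4){$g_1$}; \node at (1.4,0){$g_2$}; \node at (0,-1.4){$g_3$}; \node at (-1.4,0){$g_4$};
\end{scope}
\draw[->] (2,0)--node[above]{(S)}(2.8,0);
\begin{scope}[xshift=4.5cm]
\draw (-.45,.45)--(.45,.45)--(.45,-.45)--(-.45,-.45)--cycle;
\foreach \s in {-1,1} \foreach \t in {-1,1}
  {\draw (\s,\t)--(1.45*\s,1.12*\t); \draw (\s,\t)--(1.12*\s,1.45*\t); \draw (\s,\t)--(.45*\s,.45*\t);}
\node[wv] at (-1,1){}; \node[bv] at (1,1){}; \node[wv] at (1,-1){}; \node[bv] at (-1,-1){};
\node[bv] at (-.45,.45){}; \node[wv] at (.45,.45){}; \node[bv] at (.45,-.45){}; \node[wv] at (-.45,-.45){};
\node at (0,0){$f$};
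\node at (0,.7){$a_3$}; \node at (.76,0){$a_4$}; \node at (0,-.7){$a_1$}; \node at (-.76,0){$a_2$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw (-.9,0) to[bend left=55] (.9,0); \draw (-.9,0) to[bend right=55] (.9,0);
\foreach \s in {-1,1} \foreach \t in {-1,1} {\draw (.9*\s,0)--(1.3*\s,.25*\t);}
\node[wv] at (-.9,0){}; \node[bv] at (.9,0){};
\node at (0,0){$f$}; \node at (0,.68){$a_1$}; \node at (0,-.68){$a_2$};
\node at (0,1.4){$g_1$}; \node at (0,-1.4){$g_2$};
\end{scope}
\draw[->] (10.7,0)--node[above]{(B)}(11.5,0);
\begin{scope}[xshift=13.2cm]
\draw (-.9,0)--node[above]{$x_f'$}(.9,0);
\foreach \s in {-1,1} \foreach \t in {-1,1} {\draw (.9*\s,0)--(1.3*\s,.25*\t);}
\node[wv] at (-.9,0){}; \node[bv] at (.9,0){};
\end{scope}
\end{tikzpicture}
\caption{The moves (S) and (B), with the edge weights of Lemmas~\ref{lem:S} and~\ref{lem:B}. Legs have weight $1$.}
\label{fig:moves}
\end{figure}

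\begin{proposition}\label{prop:exists}
Every graph with property $(*)$ admits a reduction sequence.
\end{proposition}

We postpone the proof to Section~\ref{sec:exists}. Nothing else in the present section depends on it.

\begin{definition}
For $M\in\mathcal{D}_G$, let $\mathbf{h}_M\in\mathbb{Z}^{\faces(G)}$ have entries $|f|/2-|M\cap f|-1$. Let $\Sigma$ be a seed on $G$, with mutable variables $\mathbf{x}$ and coefficients $\mathbf{y}$. Its \textbf{partition function} is
\[Z(G,\Sigma)=\frac{\sum_{M}\mathbf{y}^{\height(M)}\,\mathbf{x}^{\mathbf{h}_M}}{\gcd_M\mathbf{y}^{\height(M)}}
=\frac{\sum_{M}a(M)\,\mathbf{x}^{\mathbf{h}_M}}{\gcd_M a(M)}.\]
Here $a$ is any weighting for $\mathbf{y}$ by Laurent monomials in the frozen variables, which we call a weighting for $\Sigma$. The two expressions agree by \eqref{eq:height}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ have property $(*)$ and more than one edge, let $\mathbf{r}=(f_1,\dots,f_q)$ be any reduction sequence, and let $\Sigma$ be any seed on $G$. The cluster variable $z$ at the vertex $f_q$ of $\mu_{\mathbf{r}}(\Sigma)$ equals $Z(G,\Sigma)$.
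\end{theorem}

\begin{corollary}\label{cor:main}
The cluster variable $z$ has $F$-polynomial $D_G$, $g$-vector $\mathbf{h}_{\hat0}$ and denominator vector $(1,\dots,1)$. If $\Sigma$ has no frozen vertices, then $z=\sum_{M}\mathbf{x}^{\mathbf{h}_M}$.
\end{corollary}

\begin{remark}
By the separation formula \cite[Theorem 3.7]{FZ07}, Theorem~\ref{thm:main} is equivalent to its special case for principal coefficients, and that formula is where the $\gcd$ comes from. We do not use this equivalence. We allow all frozen parts because this is the form of the statement that passes through the induction.
\end{remark}

\subsection{Invariance under the moves}

We first check that the moves stay within our class of graphs, and then follow $Z$ through (E), (S) and (B) in turn.

\begin{lemma}\label{lem:star}
The moves \textup{(E)}, \textup{(S)} and \textup{(B)} preserve property $(*)$.
\end{lemma}

\begin{proof}
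The Birkhoff--von Neumann theorem (see \cite{LP}) says that a nonnegative function on the edges of a bipartite graph, with sum $1$ at every vertex, is a convex combination of matchings. So a connected bipartite plane graph has property $(*)$ exactly when it carries a strictly positive such function $\theta$. The moves preserve connectedness, and we transport $\theta$ as follows.

For a contraction, restrict $\theta$. For an uncontraction, the edges at a vertex are split into two nonempty groups, with sums $\kappa$ and $1-\kappa$; give the new edges attached to these groups the values $1-\kappa$ and $\kappa$. For (B), add the two values.

For (S), let $\theta_1,\dots,\theta_4$ be the values around the square. Since the corners have degree at least $3$, we have $\theta_s+\theta_{s+1}<1$ for all $s$ modulo $4$. Hence there is a $\kappa$ with $\max(\theta_1,\theta_3)<\kappa<1-\max(\theta_2,\theta_4)$. Give the legs the values $\theta_s+\theta_{s+1}$, and the new square the values $\kappa-\theta_1$, $1-\kappa-\theta_2$, $\kappa-\theta_3$, $1-\kappa-\theta_4$.
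\end{proof}

In the next three lemmas, $G$ has property $(*)$ and $\Sigma$ is a seed on $G$. We set $x_\infty=1$, and arrows at $\infty$ are ignored in statements about quivers. If $g(e)$ and $g'(e)$ are the two faces containing an edge $e$, then
\begin{equation}\label{eq:local}
a(M)\,\mathbf{x}^{\mathbf{h}_M}=\prod_{g}x_g^{|g|/2-1}\ \prod_{e\in M}\frac{a_e}{x_{g(e)}\,x_{g'(e)}}.
\end{equation}

\begin{lemma}\label{lem:E}
If $G'$ is obtained from $G$ by \textup{(E)}, then $\Sigma$ is a seed on $G'$ and $Z(G',\Sigma)=Z(G,\Sigma)$.
\end{lemma}

\begin{proof}
The two extra edges of the larger graph give a $2$-cycle in the dual, so $Q_{G'}=Q_G$. Extend a weighting of the smaller graph by giving them weight $1$. The matchings of the two graphs correspond bijectively, by adding exactly one of the extra edges. This preserves $a(M)$. It also preserves $\mathbf{h}_M$, because each of the two affected faces gains two edges, one of which is matched.
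\end{proof}

\begin{lemma}\label{lem:S}
If $G'$ is obtained from $G$ by \textup{(S)} at $f$, then $\Sigma'=\mu_f(\Sigma)$ is a seed on $G'$ and $Z(G',\Sigma')=Z(G,\Sigma)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_4$ be the edges of $f$ in cyclic order, with $e_1,e_3$ incoming. Let $g_s$ be the face across $e_s$, and abbreviate $x_s=x_{g_s}$ and $a_s=a_{e_s}$. By Lemma~\ref{lem:basic}(1) we have $g_s\ne g_{s+1}$, so no arrow at $f$ is cancelled in $Q_G$. (Opposite faces $g_s$, $g_{s+2}$ may coincide, in which case the effects below accumulate.) The move reverses the arrows at $f$, and the legs supply the four arrows from $g_1,g_3$ to $g_2,g_4$. Thus $Q_{G'}=\mu_f(Q_G)$.

We have $a_2a_4/(a_1a_3)=y_f=p^+/p^-$. After rescaling at one corner, we may assume $a_2a_4=p^+$ and $a_1a_3=p^-$. Then \eqref{eq:exchange} becomes
\begin{equation}\label{eq:square}
x_fx_f'=a_2a_4\,x_1x_3+a_1a_3\,x_2x_4.
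\end{equation}
In $G'$, give the legs weight $1$, give the new edge between $f$ and $g_s$ weight $a_{s+2}$, and keep all other weights. The right side of \eqref{eq:weighting} is then inverted at $f$, divided by $a_1a_3$ at $g_1$ and at $g_3$, and multiplied by $a_2a_4$ at $g_2$ and at $g_4$. By \eqref{eq:ymut}, this is a weighting for $\Sigma'$.

Group the matchings of $G$ and of $G'$ by their restriction $N$ to the edges common to both graphs. In either graph, $N$ can be completed only if the set of old corners it leaves uncovered is as in the table below. We sum \eqref{eq:local} over the completions of $N$, omitting the factors that come from $N$ and from the faces $g\ne f$ of $G$. Each $g_s$ has two more edges in $G'$, which accounts for a factor $X=x_1x_2x_3x_4$.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c}
\text{uncovered corners}&G&G'\\ \hline
\text{none}& x_f& Xx_f'\left(\dfrac{a_1a_3}{(x_f')^2x_1x_3}+\dfrac{a_2a_4}{(x_f')^2x_2x_4}\right)\\
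\text{the ends of }e_s& x_f\cdot\dfrac{a_s}{x_fx_s}& Xx_f'\cdot\dfrac{1}{x_{s-1}x_s^2x_{s+1}}\cdot\dfrac{a_s}{x_f'x_{s+2}}\\
\text{all four}& x_f\left(\dfrac{a_1a_3}{x_f^2x_1x_3}+\dfrac{a_2a_4}{x_f^2x_2x_4}\right)& Xx_f'\cdot\dfrac{1}{X^2}
\end{array}
\]
By \eqref{eq:square}, both columns read $x_f$, $a_s/x_s$, $x_f'/X$. So the numerators of the two partition functions agree. The denominators agree too, since in both columns the gcd of the edge-weight factors in the three rows is $1$, $a_s$, $1$.
\end{proof}

\begin{remark}
The table is urban renewal \cite{P03}, with face and edge variables as in \cite[Section 4.2]{Speyer}. See also \cite[Section 12]{Postnikov} and \cite{GK}. It is already remarked in \cite{MMSV} that the square move step of that paper can be approached through urban renewal.
\end{remark}

\begin{lemma}\label{lem:B}
Suppose that $G$ has more than two edges, and that $G'$ is obtained from $G$ by \textup{(B)} at $f$. Let $\Sigma'$ be $\mu_f(\Sigma)$ with the vertex $f$ frozen. Then $\Sigma'$ is a seed on $G'$ and $Z(G',\Sigma')=Z(G,\Sigma)$.
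\end{lemma}

\begin{proof}
Let $e_1$ and $e_2$ be the incoming and outgoing edges of $f$, and define $g_s,x_s,a_s$ as before. Some corner of $f$ has degree at least $3$, so $g_1\neq g_2$. Mutation at $f$ creates one arrow $g_1\to g_2$, and this is the arrow across the merged edge $e$. So $\Sigma'$ is a seed on $G'$.

Rescale so that $a_2=p^+$ and $a_1=p^-$. The exchange relation $x_fx_f'=a_2x_1+a_1x_2$ can be written as
\begin{equation}\label{eq:bigon}
\frac{a_1}{x_1x_f}+\frac{a_2}{x_fx_2}=\frac{x_f'}{x_1x_2}.
\end{equation}
Give $e$ the weight $x_f'$, which is now a frozen variable, and keep all other weights. The right side of \eqref{eq:weighting} is multiplied by $x_f'/p^-$ at $g_1$ and by $p^+/x_f'$ at $g_2$. The coefficients change in the same way, by \eqref{eq:ymut} and because the newly frozen vertex has arrows $g_2\to f\to g_1$. So this is a weighting for $\Sigma'$.

A matching of $G'$ that avoids $e$ is a matching of $G$, with the same term \eqref{eq:local}. A matching that uses $e$ comes from two matchings of $G$, and its term is the sum of theirs by \eqref{eq:bigon}. So the numerators agree. In the denominators, each old frozen variable has the same exponent, because $\gcd(a_1,a_2)=1$. The new variable $x_f'$ has exponent $0$: some edge of $G'$ is adjacent to $e$, and by Lemma~\ref{lem:star} it lies in a matching, which must avoid $e$.
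\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No move applies to a single edge, and the only move that produces one is (B) on a graph with two edges. So the last move of the reduction removes $f=f_q$ from a graph $G_0$ consisting of this bigon alone. Lemmas~\ref{lem:star}, \ref{lem:E}, \ref{lem:S} and~\ref{lem:B} cover all earlier moves. They give $Z(G,\Sigma)=Z(G_0,\Sigma_0)$, where $\Sigma_0$ is $\mu_{f_{q-1}}\circ\dots\circ\mu_{f_1}(\Sigma)$ with every vertex but $f$ frozen. In the variables of $\Sigma_0$, the two edges of $G_0$ may be weighted $p^-$ and $p^+$. Therefore
\[Z(G_0,\Sigma_0)=\frac{p^-+p^+}{x_f}=x_f'=z.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Without frozen vertices all $y_f$ equal $1$, which gives the last assertion. With principal coefficients we have $\gcd_M\mathbf{y}^{\height(M)}=1$, since heights are nonnegative and $\height(\hat0)=0$. Hence
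\[z=\sum_{M\in\mathcal{D}_G}\mathbf{y}^{\height(M)}\,\mathbf{x}^{\mathbf{h}_M}.\]
Setting $\mathbf{x}=1$ gives $D_G$, and the term of $\hat0$ has degree $\mathbf{h}_{\hat0}$. The exponent $|f|/2-|M\cap f|-1$ of $x_f$ is at least $-1$, and it attains this value by Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{example}
Let $G$ consist of three parallel edges, so that $G^*$ is the cycle $\infty\to1\to2\to\infty$. For principal coefficients, the edges can be weighted $1$, $y_1$, $y_1y_2$. Removing the bigon $1$ leaves two edges, with weights $x_1'=(y_1+x_2)/x_1$ and $y_1y_2$. Thus
\[z=\frac{x_1'+y_1y_2}{x_2}=\frac1{x_1}+\frac{y_1}{x_1x_2}+\frac{y_1y_2}{x_2},\]
with $F$-polynomial $1+y_1+y_1y_2=D_G$ and $g$-vector $(-1,0)$.
\end{example}

\section{Existence of reduction sequences}\label{sec:exists}

In this section, we prove Proposition~\ref{prop:exists}. In \cite{MMSV} it is derived from Postnikov's theory of reduced plabic graphs \cite{Postnikov,FWZ}, and a reader content with that derivation may stop here. We instead translate two moves into operations on the acyclic graph $\Gamma_M$, and use them to shrink a well-chosen face to a bigon.

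\subsection{The moves in the dual graph}

Let $G$ have property $(*)$ and more than one edge, let $M\in\mathcal{D}_G$, and draw $\Gamma=\Gamma_M$ on the sphere. Each vertex of $G$ lies in a region of $G^*$ bounded by a directed cycle. Deleting the arrow across $e\in M$ merges the regions at the two ends of $e$. So the regions of $\Gamma$, which we call \textbf{cells}, correspond to the edges of $M$. Each cell is bounded by two directed paths, its left and right \textbf{sides}, which run from its \textbf{bottom} node to its \textbf{top} node. The sides may touch. Their lengths are the degrees of the ends of $e$, less one.

An angle at a node $u$ lies between two incoming arrows exactly when it is the top angle of a cell, and between two outgoing arrows exactly when it is the bottom angle. Call the other angles \textbf{mixed}. There are $|u|-|M\cap u|$ angles at $u$, of which $|M\cap u|$ are not mixed. Hence $|u|$ is the number of arrows at $u$ plus the number of angles that are not mixed. The number of mixed angles is $2c(u)$, where $c(u)=|u|/2-|M\cap u|$.

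Sources and sinks have $c(u)=0$. At any other node, the mixed angles divide the arrows into $c(u)$ incoming and $c(u)$ outgoing \textbf{runs}. We call $u$ a \textbf{saddle} if $c(u)\ge2$. Summing over all nodes and using Euler's formula for $G$, we obtain
\begin{equation}\label{eq:euler}
\sum_u\bigl(c(u)-1\bigr)=\#\text{edges}-\#\text{vertices}-\#\text{faces}=-2.
\end{equation}

We use two operations on $\Gamma$.
\begin{itemize}
\item[(E$'$)] \emph{Erase an arrow that separates two different cells and is a whole side of one of them.} This side surrounds a vertex of degree $2$, whose neighbors are distinct because the cells are. The operation is the contraction (E) at that vertex, with the matched edge at the vertex dropped from $M$.
\item[(S$'$)] \emph{If the arrows at a node $v\ne\infty$ are exactly $i\to v$, $k\to v$ and $v\to u$, replace them by
\[\ell\to v,\qquad v\to i,\qquad v\to k,\qquad i\to u,\qquad k\to u,\]
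where $\ell$ is the bottom of the cell with top $v$} (Figure~\ref{fig:dual}). Here $v$ is a square with one matched edge, the one facing $\ell$, and we require its corners to have degree at least $3$. The operation is (S), with that edge replaced in $M$ by the legs at its ends and the opposite edge of the new square.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,>=stealth,font=\small,inner sep=2pt]
\begin{scope}
\node (l) at (0,0){$\ell$}; \node (i) at (-1.2,1.6){$i$}; \node (k) at (1.2,1.6){$k$};
\node (v) at (0,2.2){$v$}; \node (u) at (0,3.2){$u$};
\draw[->,dashed] (l) to[bend left=30] (i); \draw[->,dashed] (l) to[bend right=30] (k);
\draw[->] (i)--(v); \draw[->] (k)--(v); \draw[->] (v)--node[right]{$\alpha$}(u);
\node at (-1.3,2.7){$A'$}; \node at (1.3,2.7){$A$};
\end{scope}
\draw[->] (2.3,1.6)--node[above]{(S$'$)}(3.3,1.6);
\begin{scope}[xshift=5.6cm]
\node (l) at (0,0){$\ell$}; \node (i) at (-1.2,1.6){$i$}; \node (k) at (1.2,1.6){$k$};
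\node (v) at (0,1){$v$}; \node (u) at (0,3.2){$u$};
\draw[->,dashed] (l) to[bend left=30] (i); \draw[->,dashed] (l) to[bend right=30] (k);
\draw[->] (l)--(v); \draw[->] (v)--(i); \draw[->] (v)--(k); \draw[->] (i)--(u); \draw[->] (k)--(u);
\node at (-1.3,2.7){$A'$}; \node at (1.3,2.7){$A$};
\end{scope}
\end{tikzpicture}
\caption{The square move in $\Gamma$. The dashed paths have length at least $2$, by the degree condition. The nodes $i$ and $k$ may coincide.}
\label{fig:dual}
\end{figure}

These operations change only the sizes of runs, and they preserve sources and sinks. Indeed, the arrow erased in (E$'$) is next to another outgoing arrow at its tail and another incoming arrow at its head. In (S$'$), the arrow $i\to u$ takes the place of $i\to v$ at $i$, and $v\to i$ is inserted next to an incoming arrow; the same holds at $k$. At $\ell$ an outgoing arrow is inserted in a bottom angle, at $u$ one incoming arrow becomes two, and $c(v)$ remains $1$. By Lemmas~\ref{lem:star} and~\ref{lem:basic}(2), the graph $\Gamma$ stays acyclic.

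\subsection{Proof of Proposition~\ref{prop:exists}}

\begin{proof}
A graph with property $(*)$ and no bounded face is a single edge. By Lemma~\ref{lem:star} and induction on the number of faces, it suffices to show that if $G$ has a bounded face, then some sequence of (E) and (S) moves produces a bounded bigon. Suppose that none does. Then the degree condition in (S$'$) always holds, since contracting a corner of degree $2$ would turn the square into a bigon.

\medskip

\noindent\textbf{Step 1: choosing a face.} Start with $M=\hat1$. No bounded face admits an up-flip, so none is a source of $\Gamma$. As $\Gamma$ is acyclic, $\infty$ is its unique source, and it has $n\geq1$ sinks. By \eqref{eq:euler}, the sum of $c(u)-1$ over the saddles is $n-1$. The saddles therefore have at most $2(n-1)$ outgoing runs in all.

From each of these runs, follow a directed path to a sink and \textbf{mark} its arrows. Some sink $t$ is reached by at most one of these paths. If it is reached by none, mark one arrow into $t$. Now the following hold.
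\begin{itemize}
\item[(M1)] Every outgoing run at a saddle contains a marked arrow.
\item[(M2)] Every marked arrow ends at a sink or at the tail of a marked arrow.
\item[(M3)] The node $t$ is a sink, and exactly one of its arrows is marked.
\end{itemize}
We will only remove and create unmarked arrows, so these properties persist, and $\infty$ remains the only source.

Call a node $u$ \textbf{good} if $u=t$, or if $u\ne\infty$ has exactly one outgoing arrow and that arrow is unmarked. In the second case the incoming arrows are unmarked by (M2), and there are at least two of them since $u$ is not a bigon. In both cases the cells with top $u$ form a nonempty \textbf{row}, in which consecutive cells are separated by an unmarked arrow into $u$. (For $u=t$, cut the cyclic order at the marked arrow.) The cells of the row are distinct, since a cell has only one top angle.

\medskip

\noindent\textbf{Step 2: shortening a row.} We prove the following claim, for any stage of the process.

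\smallskip

\emph{Let $u$ be good, and let $P$ be the set of nodes that have a directed path to $u$, including $u$. Using \textup{(E$'$)} and \textup{(S$'$)}, we can shorten the row at $u$ to a single cell while keeping $u$ good. In doing so we change only arrows with both ends in $P$, and only cells with top in $P$.}

\smallskip

Such changes create no arrow entering $P$ from outside, so the nodes with a path to $u$ stay within $P$. We use induction on $|P|$. While the row has at least two cells, let $A$ be the rightmost, $A'$ the next, and $\alpha\colon v\to u$ the arrow between them. Thus $\alpha$ ends the left side of $A$ and the right side of $A'$. Perform the first of the following steps that applies.
\begin{enumerate}
\item[(i)] If $\alpha$ is the whole right side of $A'$, erase it. The row gets shorter, and the right side of its rightmost cell is unchanged.
\item[(ii)] If $\alpha$ is the whole left side of $A$, erase it. The right side of the rightmost cell gets longer, as it acquires the rest of the right side of $A'$.
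\item[(iii)] Otherwise both angles next to $\alpha$ at $v$ are mixed, so $\alpha$ is a run by itself. By (M1), $v$ is not a saddle. Hence $\alpha$ is its only outgoing arrow, and $v$ is good. By acyclicity, the nodes with a path to $v$ lie in $P\setminus\{u\}$. So by induction we can shorten the row at $v$ to one cell, without touching any arrow at $u$ or any cell with top $u$. Now $v$ has exactly two incoming arrows, and we apply (S$'$) at $v$.

As Figure~\ref{fig:dual} shows, the left side of $A$ gets shorter and its right side is unchanged. The new neighbor of $A$ in the row has two sides of length $2$, so the next step is not of type (i).
\end{enumerate}
Each step obeys the restrictions in the claim, and none changes the arrows leaving $u$.

It remains to see that the procedure stops. The right side of the rightmost cell never gets shorter, and by acyclicity its length is less than the number of nodes, which is constant. So (ii) occurs finitely often. From then on we see a string of steps (i), followed by a string of steps (iii). The first string is bounded by the length of the row, and the second by the length of the left side of $A$. This proves the claim.

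\medskip

Finally, apply the claim to $u=t$. A sink that is the top of only one cell has one arrow and one angle, so $|t|=2$. Since $t\neq\infty$, we have produced a bounded bigon, contrary to our assumption.
\end{proof}

\begin{remark}
Step 2 is modeled on the classical induction which shows that a word in the generators of a type $A$ Hecke algebra can be rewritten using the last generator at most once; see \cite[Section 4]{Jones}. For reductions by means of strands, see \cite[Section 13]{Postnikov} and \cite{Thurston}.
\end{remark}

\end{document}
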